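# A short proof of the Edigarian–Wiegerinck theorem on pluripolar hulls of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be holomorphic outside a closed polar subset of a plane domain. Edigarian and Wiegerinck characterized the singular points over which the pluripolar hull of the graph of $f$ is empty. We prove their theorem, including its assertion about pluri-thinness, from textbook potential theory. In one direction we write down the required plurisubharmonic function as a series. The other direction reduces to the removal of an isolated singularity of a bounded subharmonic function.

## 1. Introduction

Let $D\subset\mathbb C$ be a domain, $A\subset D$ a relatively closed polar set, and $f$ a holomorphic function on $D\setminus A$. Put
$$X=D\times\mathbb C,\qquad \Gamma=\{(z,f(z)):z\in D\setminus A\},\qquad Z=\Gamma\cup(A\times\mathbb C).$$
We write psh for plurisubharmonic. The *pluripolar hull* $\Gamma^*$ is the set of $x\in X$ such that $u(x)=-\infty$ for every psh function $u$ on $X$ with $u|_\Gamma=-\infty$.

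A set $S\subset\mathbb C$ is *thin* at $a$ if there is a subharmonic function $u$ near $a$ with
$$\limsup_{S\setminus\{a\}\ni x\to a}u(x)<u(a).$$
The left side is read as $-\infty$ if $S$ does not accumulate at $a$. *Pluri-thinness* in $\mathbb C^2$ is defined in the same way, with psh functions.

**Theorem** (Edigarian–Wiegerinck [EW1, Theorem 1.3]). *For $z_0\in A$ the following are equivalent.*

1. *$(\{z_0\}\times\mathbb C)\cap\Gamma^*=\varnothing$.*
2. *For every $R>0$, the set $\{z\in D\setminus A:|f(z)|\ge R\}$ is not thin at $z_0$.*

*Moreover, if this set is thin at $z_0$ for some $R>0$, then there is $w_0$ with $|w_0|\le R$ such that $\Gamma$ is not pluri-thin at $(z_0,w_0)$. In particular, $(z_0,w_0)\in\Gamma^*$.*

### Previous proofs

Wiegerinck [W] treated isolated singularities. In general, the proof of (2)⇒(1) in [EW1] has four stages.

- The singularities of $f$ are separated, and $f$ is approximated by rational functions faster than geometrically, using Fekete polynomials and Jacobi series.
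- These approximants, with theorems of Zeriahi [Z] and Levenberg–Poletsky [LP], show that $Z$ is the $-\infty$ set of a continuous psh function.
- A localization principle for pluriharmonic measure and a theorem on harmonic measure near polar boundary sets show that certain pluriharmonic measures vanish.
- Two theorems of [LP] turn this into a statement about $\Gamma^*$.

The converse in [EW1] uses Wiener's criterion, harmonic measure and the two-constants theorem.

In [EW2, Theorems 5.10 and 5.11] the equivalence is refined, and each fibre of $\Gamma^*$ is shown to have at most one point. That proof quotes $\Gamma^*\subset Z$ from [EW1] and repeats the last two stages. Poletsky and Wiegerinck [PW, §3] give another passage from fast rational approximation to a psh function, taking the approximation as a hypothesis.

Following Edlund and Jöricke [EJ], Edigarian, El Marzguioui and Wiegerinck [EEW, Theorem 1.3] restate the result in terms of finely holomorphic extension. They obtain the point of the hull quickly from Fuglede's theory of finely holomorphic and finely subharmonic functions, but they quote (2)⇒(1). I know of no earlier proof of that implication which avoids rational approximation and pluriharmonic measure.

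### What is new

The contribution is the proof. It uses none of the results just listed.

- For (2)⇒(1), an explicit truncation of $\log|w-f(z)|$ replaces the first two stages. One maximum of three functions replaces the last two. This gives a single psh function on $X$ that is $-\infty$ on $\Gamma$ and finite on the whole line $\{z_0\}\times\mathbb C$.
- For the converse, one gluing lemma both produces $w_0$ and proves that $\Gamma$ is not pluri-thin at $(z_0,w_0)$. Neither harmonic measure nor Fuglede's theory is needed.

The proof occupies Sections 3 and 4. Section 5 shows that a small change in the construction also gives the full description of the hull from [EW2, EEW].

Several devices are borrowed. Gluing to an exhaustion function and summing is standard; compare [Z, LP]. Using a maximum to hide the set where a function fails to be psh is the idea behind the localization principle of [W, EW1]. Truncation near a polar set appears, for example, in the proof of [EW2, Theorem 3.3]. The existence of the limit in Lemma 3 is classical and goes back to Brelot. The regularization step in Section 4 is like the one in [EEW, Lemma 3.1].

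## 2. Textbook facts

We use the stability of (pluri)subharmonic functions under sums, maxima, decreasing limits and composition with holomorphic maps, together with the following five facts.

**(F1)** *Evans' theorem* [R, §5.5]. If $E\subset\mathbb C$ is compact and polar, there is a subharmonic function on $\mathbb C$ that is $-\infty$ on $E$ and harmonic off $E$.

**(F2)** *Green functions* [R, §4.4]. Let $K$ be a finite union of closed discs. Let $g_K$ be the Green function, with pole at $\infty$, of the unbounded component of $\mathbb C\setminus K$, extended by $0$. Then $g_K$ is continuous and subharmonic on $\mathbb C$, harmonic off $K$, and zero on $K$. It decreases when $K$ increases. For $K=\{|z|\le r\}$ it equals $\log^+(|z|/r)$.

**(F3)** An $F_\sigma$ polar set, such as $A$, is thin at every point [R, §3.8].

**(F4)** A bounded subharmonic function on a punctured disc extends subharmonically to the centre [R, §3.6]. Every function $s$ subharmonic near $a$ satisfies $s(a)=\limsup_{z\to a,\,z\ne a}s(z)$.

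**(F5)** A function psh near a closed ball is, near that ball, the decreasing limit of smooth psh functions [K, §2.9].

From now on we translate so that $z_0=0$.

## 3. Proof that (2) implies (1)

**Lemma 1.** *Let $Q\subset X$ and $T\subset Q\setminus Z$ be compact, and let $\eta>0$. There is a continuous function $p:Q\to[-1,0]$, psh in the interior of $Q$, with $p=-1$ on $Q\cap Z$ and $p>-\eta$ on $T$.*

*Proof.* Let $h=h(z)$ be given by (F1) for the intersection of $A$ with the projection of $Q$ to the $z$-plane. After subtracting a constant and multiplying by a small positive number, we have $h\le0$ on $Q$ and $h>-\eta/2$ on $T$.

The compact set $C=Q\cap\{h\ge-1\}$ misses $A\times\mathbb C$. So there is $M>0$ with $|w-f(z)|<M$ near $C$. For $\delta>0$ define
$$p(z,w)=\max\Big\{-1,\ h(z)+\delta\log\min\Big(1,\frac{|w-f(z)|}{M}\Big)\Big\}$$
if $z\notin A$, and $p(z,w)=-1$ if $z\in A$.

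On $Q\setminus C$ we have $p=-1$. Near $C$, the minimum equals its second entry and $h$ is harmonic. Hence $p$ is continuous on $Q$ and psh in its interior. Clearly $-1\le p\le0$, and $p=-1$ on $Q\cap Z$. The logarithm is bounded on $T$, so $p>-\eta$ on $T$ if $\delta$ is small. ∎

**Lemma 2.** *Let $U\subset\{|z|<r\}$ be open and not thin at $0$, and let $\eta>0$. There are a compact set $K\subset U$ and a continuous function $g$ on $\mathbb C$, harmonic off $K$, with*
$$g(0)<\eta,\qquad g(z)\ge\log^+(|z|/r).$$

*Proof.* Write $U=\bigcup_m K_m$, where the $K_m$ are increasing finite unions of closed discs. By (F2), $g_{K_m}\ge\log^+(|z|/r)$, and the $g_{K_m}$ decrease to a subharmonic function that vanishes on $U$. Since $U$ is not thin at $0$, this function vanishes at $0$. Take $K=K_m$ and $g=g_{K_m}$ with $m$ large. ∎

**The construction.** Assume (2). Let
$$\Phi(z,w)=\max\{|z|,\ |w|,\ 1/\operatorname{dist}(z,\mathbb C\setminus D)\},$$
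omitting the last entry if $D=\mathbb C$. This function is continuous on $X$ and is a supremum of moduli of holomorphic functions, so it is psh. The sets $Q_n=\{\Phi\le n\}$ are compact and exhaust $X$.

For $n\ge1$, the open set
$$U_n=\{z\in D\setminus A:\ |z|<1/n,\ |f(z)|>n\}$$
is not thin at $0$, by (2) with $R=n+1$. Lemma 2, with $r=1/n$ and $\eta=2^{-n}$, gives a compact set $K_n\subset U_n$ and a function $g_n$.

The compact set $T_n=Q_n\cap(K_n\times\mathbb C)$ misses $Z$, because $z\notin A$ and $|w|\le n<|f(z)|$ on it. Lemma 1, applied to $Q_n$, $T_n$ and $2^{-n}$, gives a function $p_n$. Define
$$v_n=\begin{cases}\max\{\,p_n,\ -g_n(z)-2^{-n},\ \Phi/n-1\,\}&\text{on }Q_n,\\[2pt] \Phi/n-1&\text{on }X\setminus Q_n,\end{cases}\qquad u=\sum_{n=1}^\infty v_n. \tag{$*$}$$

*Each $v_n$ is continuous and psh on $X$.* In $\{\Phi<n\}$ all three entries are psh, except for the middle entry at points of $T_n$. At those points
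$$p_n>-2^{-n}\ge-g_n-2^{-n},$$
so near them the middle entry can be dropped. Thus $v_n$ is psh off $\{\Phi=n\}$.

The first two entries are nonpositive, so $v_n=\Phi/n-1$ on $\{\Phi=n\}$. Hence $v_n$ is continuous. Since $v_n\ge\Phi/n-1$ everywhere, the sub-mean value inequality also holds at points of $\{\Phi=n\}$.

*The sum is psh and is finite on $\{0\}\times\mathbb C$.* We have $v_n\le0$ on $Q_n$, so on each compact set the partial sums eventually decrease. Thus $u$ is psh or identically $-\infty$. For every $w$ and every $n\ge\Phi(0,w)$,
$$v_n(0,w)\ge-g_n(0)-2^{-n}>-2^{1-n}.$$
Therefore $u(0,w)>-\infty$.

*The sum is $-\infty$ on $\Gamma$.* Let $x=(z,f(z))$, so that $z\ne0$. For large $n$ we have $x\in Q_n$, $p_n(x)=-1$ and $g_n(z)\ge\log(n|z|)\ge1$. Hence $v_n(x)=\Phi(x)/n-1\to-1$, and $u(x)=-\infty$.

So no point of $\{0\}\times\mathbb C$ lies in $\Gamma^*$, which is (1). ∎

## 4. The thin case

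Call a set $\Omega\subset\mathbb C\setminus\{0\}$ *full* if its complement is thin at $0$. The union of two sets thin at $0$ is thin at $0$: add the two subharmonic functions and use upper semicontinuity. By (F4), $\mathbb C$ is not thin at $0$. So the full sets are nonempty and form a filter, which contains all punctured discs centred at $0$.

We write $\operatorname{flim}$ for the limit along this filter. It is the usual fine limit at $0$. If $s$ is subharmonic near $0$ and $s(0)$ is finite, then
$$\operatorname{flim}s=s(0). \tag{$**$}$$
Indeed, for $\varepsilon>0$ the set $\{s\le s(0)-\varepsilon\}$ is thin at $0$ by definition, and $s<s(0)+\varepsilon$ near $0$.

**Lemma 3.** *Let $\Omega$ be open and full. Every bounded subharmonic function $s$ on $\Omega$ has a fine limit at $0$. If bounded subharmonic functions $s_k$ on $\Omega$ decrease to $s$, then $\operatorname{flim}s_k\to\operatorname{flim}s$.*

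*Proof.* After one increasing affine change, we may assume that $s$ and all the $s_k$ take values in $[0,1]$. Rescaling the function in the definition of thinness and adding a constant, we obtain a subharmonic function $\varphi$ on a disc $\Delta$ centred at $0$ with
$$\varphi(0)=1,\qquad \varphi<-1\ \text{ on }\Delta\setminus(\Omega\cup\{0\}).$$
Put $\hat s=\max\{s+\varphi,0\}$ on $\Delta\cap\Omega$, and $\hat s=0$ on $\{\varphi<-1\}$. These two open sets cover $\Delta\setminus\{0\}$, and the definitions agree on their overlap. So $\hat s$ is subharmonic on $\Delta\setminus\{0\}$. It is bounded near $0$, and by (F4) it extends subharmonically to $\Delta$.

On the full set $\Omega\cap\{\varphi>0\}$ we have $s=\hat s-\varphi$. By $(**)$,
$$\operatorname{flim}s=\hat s(0)-1.$$

Define $\hat s_k$ in the same way, with the same $\varphi$. These functions decrease with $k$ on $\Delta\setminus\{0\}$, and so also at $0$, by (F4). Their limit is subharmonic on $\Delta$ and equals $\hat s$ off $0$. By (F4) again, it equals $\hat s$ at $0$. Thus $\hat s_k(0)\to\hat s(0)$. ∎

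**End of the proof of the Theorem.** Suppose that $\{z\in D\setminus A:|f(z)|\ge R\}$ is thin at $0$. By (F3), the open set $\{z\in D\setminus A:|f(z)|<R\}$ is full. Lemma 3, applied to $\operatorname{Re}f$ and $\operatorname{Im}f$, shows that
$$w_0=\operatorname{flim}f$$
exists, and clearly $|w_0|\le R$. The map $F(z)=(z,f(z))$ therefore has the fine limit $P=(0,w_0)\notin\Gamma$.

Suppose that $\Gamma$ is pluri-thin at $P$. Then there are an open ball $B$ centred at $P$, a function $u$ psh near $\overline B$, and a real number $c$ with
$$u\le c\ \text{ on }\Gamma\cap B,\qquad u(P)>c.$$
By (F5), choose smooth psh functions $u_k$ near $\overline B$ that decrease to $\max\{u,c\}$. On the open full set $F^{-1}(B)$, the bounded subharmonic functions $u_k\circ F$ decrease to the constant $c$. By the continuity of $u_k$ and Lemma 3,
$$u(P)\le u_k(P)=\operatorname{flim}(u_k\circ F)\longrightarrow c,$$
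a contradiction.

So $\Gamma$ is not pluri-thin at $P$. In particular, every psh function on $X$ that is $-\infty$ on $\Gamma$ is $-\infty$ at $P$, that is, $P\in\Gamma^*$. This proves the last assertion of the Theorem, and with it (1)⇒(2). ∎

## 5. A by-product: the whole hull

This section is not needed for the Theorem. It recovers the description of the hull in [EW2, EEW], whose original proof also uses work of Gamelin and Garnett on distinguished homomorphisms.

**Corollary.** *The hull $\Gamma^*$ consists of $\Gamma$ and the points $(a,b)\in A\times\mathbb C$ such that $f$ has fine limit $b$ at $a$.*

*Proof.* Let $x\in X\setminus Z$. Use $(*)$ without the middle entry and with $T_n=\{x\}\cap Q_n$. Then $u=-\infty$ on $\Gamma$ and $u(x)>-\infty$. Thus $\Gamma^*\subset Z$.

By Sections 3 and 4, it remains to prove the following: if $f$ has fine limit $b\in\mathbb C$ at $a\in A$, then $(a,w)\notin\Gamma^*$ for $w\ne b$. We may assume $a=b=0$. Put $t_n=\exp(-2^n)$, and repeat the construction of Section 3 with
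$$U_n=\{z\in D\setminus A:|z|<1/n,\ |f(z)|<t_n\},\qquad T_n=Q_n\cap\big(K_n\times\{|w|\ge t_n\}\big).$$
The set $U_n$ is full, hence not thin at $0$, and $T_n$ misses $Z$. Replace the middle entry of $(*)$ by
$$q_n=-g_n(z)-2^{-n}+2^{-n}\log(|w|/n).$$

This function is psh off $K_n\times\mathbb C$, and on $Q_n$ it is at most $-g_n-2^{-n}$. Thus $q_n<p_n$ on $T_n$. At the other points of $Q_n\cap(K_n\times\mathbb C)$ we have $|w|<t_n$, so $q_n<-1\le p_n$. Exactly as before, each $v_n$ is psh and $u=-\infty$ on $\Gamma$.

For $w\ne0$ and large $n$,
$$v_n(0,w)\ge2^{-n}\big(\log(|w|/n)-2\big).$$
The right side is summable, so $u(0,w)>-\infty$. ∎
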